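# Low-rank matrix estimation under non-regular errors with an application to rounded data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d_1\times d_2$ matrix of rank $r$ with bounded entries is observed at $n$ random positions under additive noise. With $d=d_1+d_2$, the guarantees for standard polynomial-time estimators are of order $(rd/n)^{1/2}$. For error densities with edges of order $\alpha\in[1,2)$, we show that the minimax mean absolute error is of exact order $(rd/n)^{1/\alpha}$ and is attained in polynomial time. No incoherence or condition number assumption is needed. For one-sided errors and bounded rank, we reach the optimal rate $d/n$ up to logarithms. A matrix of bounded rank whose entries have all been rounded after dithering is recovered with the optimal total absolute error $O(d)$, whatever the size of its entries. The estimators alternate unbiased edge corrections with a low-rank approximation in cut norm.

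## 1. Introduction

Let $M$ be a real $d_1\times d_2$ matrix of rank at most $r$, where $1\le r\le \min(d_1,d_2)$. We wish to recover $M$ from noisy entries when the error density drops sharply at the end of its support. For a single location parameter, such errors allow much faster estimation than Gaussian errors do [8]. We ask whether a tractable method can realize this gain for an arbitrary low-rank matrix.

Our main model is matrix completion:
$$
Y_k=M_{I_kJ_k}+\varepsilon_k,\qquad k=1,\dots,n. \tag{1.1}
$$
The positions $(I_k,J_k)$ are independent and uniform. The errors are i.i.d. with known density $f$ and independent of the positions. Write $d=d_1+d_2$ and $N=d_1d_2$. Let $\mathcal M(r,A)$ consist of all matrices of rank at most $r$ with entries in $[-A,A]$. The risk is the mean absolute error
$$
\mathcal R(\widehat M,M)=N^{-1}\,\mathbb E|\widehat M-M|_1,\qquad |B|_1=\sum_{i,j}|B_{ij}|.
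$$

We treat two classes of errors. The first has *two edges of order* $\alpha$:
$$
f(z)=(1-z^2)^{\alpha-1}\varphi(z)\,\mathbf 1(|z|<1),\qquad 1\le\alpha<2,\quad \varphi\in C^2[-1,1],\quad \varphi>0. \tag{1.2}
$$
After rescaling, it contains the uniform and truncated normal laws ($\alpha=1$) and the semicircle law ($\alpha=3/2$). The second class is *one-sided* and contains the exponential law:
$$
f=0\text{ on }(-\infty,0),\qquad f\text{ is right-continuous and of bounded variation},\qquad f(0)>0. \tag{1.3}
$$

A companion model arises from rounding. Put $[x]=\lfloor x+1/2\rfloor$, acting entrywise on matrices. Suppose that $[M+T]$ is recorded, where $T$ is a known dither with i.i.d. uniform entries on $[-1/2,1/2]$. Subtracting $T$ gives, see [6],
$$
Y=M+\varepsilon,\qquad \varepsilon_{ij}\text{ i.i.d. uniform on }[-1/2,1/2]. \tag{1.4}
$$
Here each entry is seen exactly once, and we impose no bound on $M$.

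Our bounds on the minimax risk are as follows, up to constants.

| Model | Errors | Lower bound | Polynomial-time upper bound |
|---|---|---|---|
| (1.1) | two edges | $(rd/n)^{1/\alpha}$ | $(rd/n)^{1/\alpha}$ |
| (1.1) | one-sided | $rd/n$ | $r^2d(\log n)^3/n$ |
| (1.4) | uniform | $rd/N$ | $r^2\log(2r)\,d/N$ |

The first line is sharp in $r,d_1,d_2$ and $n$. For bounded rank, the third line is sharp and the second is sharp up to logarithms.

The choice of loss matters. A matrix of rank $r$ may have $r$ arbitrary rows or columns. In (1.4), the worst-case squared Frobenius risk is therefore at least of order $rd$, as under Gaussian noise, so that loss cannot show the gain.

Nuclear norm methods for (1.1) have root mean squared error $(rd/n)^{1/2}$ up to logarithms [11, 13, 16], and hence the same bound on the mean absolute error. Entrywise transformations exploit non-Gaussian noise in [15, 17]. These results assume finite Fisher information, which fails for (1.2) and (1.3). Non-Gaussian denoising with rank proportional to the dimension is studied in [7]. Without incoherence, most rows and columns can be completed efficiently [10], but the error guarantee there does not fall below the noise level.

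Fast rates under uniform noise are known for linear models [19, 23], where a linear program can enforce the support constraint. The $\rho$-estimators of [2] handle non-regular errors over general VC classes, including low-rank matrices. They incur logarithmic factors and require an optimization for which no efficient algorithm is known. To our knowledge, it has remained open whether any polynomial-time method beats the square-root rate uniformly over $\mathcal M(r,A)$.

Section 2 constructs the estimators and Section 3 gives their rates. Section 4 contains the lower bound, and Section 5 discusses what remains open. The longer proofs are in the Appendix.

## 2. Matrix estimation based on edge corrections

The construction is easiest to see in (1.4). For every real $h$,
$$
\mathbb E\big([h+\varepsilon_{ij}]\big)=h,\qquad \operatorname{Var}\big([h+\varepsilon_{ij}]\big)\le |h|. \tag{2.1}
$$
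Indeed, $[h+\varepsilon_{ij}]-\lfloor h\rfloor$ is Bernoulli with mean $h-\lfloor h\rfloor$. For a fixed pilot $X$, the matrix $X+[Y-X]$ is thus unbiased for $M$, and its total variance is at most $|M-X|_1$. Only observations beyond the edges predicted by the pilot contribute. A better pilot gives a less noisy matrix, from which we compute a better pilot.

Such locally best unbiased estimators go back to [14], and unbiased boundary corrections are developed in [20]. Repeated recentering on growing batches is familiar from variance reduction [5].

The new noise is sparse, and its variances are unknown and may be very uneven. We therefore measure it in the cut norm, taken in the form
$$
|B|_\square=\max\big\{x^\top By:\ x\in\{\pm1\}^{d_1},\ y\in\{\pm1\}^{d_2}\big\}\le |B|_1 .
$$
We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms. The diagonal matrix with diagonal $a$ is $D_a$, and $|U_i|$ is the Euclidean norm of row $i$ of $U$.

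**The low-rank step.** We map a matrix $Z$ to a matrix $\Pi(Z)$ of rank at most $2r$. If $2r\ge\min(d_1,d_2)$, let $\Pi(Z)=Z$. Otherwise, start from weights $a_i=b_j=1$ and repeat the following for $k=0,\dots,d^2-1$.

1. Compute the leading $2r$ terms $U\Sigma V^\top$ of a singular value decomposition of $D_a^{-1/2}ZD_b^{-1/2}$.
2. Record $Z^{(k)}=D_a^{1/2}U\Sigma V^\top D_b^{1/2}$ and the smallest diagonal entry $s_k$ of $\Sigma$.
3. Increase each $a_i$ by $|U_i|^2/(4r)$ and each $b_j$ by $|V_j|^2/(4r)$.

Set $\Pi(Z)=Z^{(k)}$ for the first $k$ minimizing $(d+k)s_k$.

**The iteration in model (1.1).** Assume $rd\le n$ and let $L=\lfloor\log_2 n\rfloor$. Take disjoint batches of sizes
$$
n_\ell=\lfloor 2^{-\ell}n\rfloor\ge2^{-\ell-1}n,\qquad \ell=1,\dots,L.
$$
Start from $X_{L+1}=0$ and run through $\ell=L,\dots,1$. At stage $\ell$, let $\bar X$ be $X_{\ell+1}$ with its entries clipped to $[-A,A]$. For a function $g$, put
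$$
S_\ell(g)=\frac N{n_\ell}\sum_{k\text{ in batch }\ell}g\big(Y_k-\bar X_{I_kJ_k}\big)\,\mathbf e_{I_k}\mathbf e_{J_k}^\top ,
$$
where the $\mathbf e_i$ are coordinate vectors. We form a corrected matrix $Z_\ell$ as described below and set $X_\ell=\Pi(Z_\ell)$. The estimator is $\widehat M=X_1$.

For errors with two edges, the function $g_\delta$ of Proposition 3.2 takes the place of rounding:
$$
Z_\ell=\bar X+S_\ell(g_\delta),\qquad \delta=(rd/n)^{1/\alpha}. \tag{2.2}
$$

For one-sided errors, a pilot that is too low produces no observation beyond the predicted edge. We then estimate the positive part of $M-\bar X$ in dyadic layers, using the functions $\gamma_t$ of Proposition 3.3. Let $\lambda=\log n$, and let $K\ge0$ be the smallest integer with
$$
\delta_\ell:=2A\,2^{-K}\le d\lambda/n_\ell .
$$
For each $t\in\mathcal T_\ell=\{2^k\delta_\ell:0\le k<K\}$, let $P_t$ minimize $|P|_1$ subject to
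$$
0\le P_{ij}\le t,\qquad \|P-S_\ell(\gamma_{2t}-\gamma_t)\|\le\tau_t:=C_0\,(Ndt\lambda/n_\ell)^{1/2}. \tag{2.3}
$$
Here $C_0=C_0(f,A)$ is sufficiently large, and $P_t=0$ if the program is infeasible. We set
$$
Z_\ell=\bar X+S_\ell(\gamma_{\delta_\ell})+\sum_{t\in\mathcal T_\ell}P_t. \tag{2.4}
$$

**The iteration in model (1.4).** Here every step uses the same data:
$$
X^0=\Pi(Y),\qquad X^{k+1}=\Pi\big(X^k+[Y-X^k]\big),\qquad \widetilde M=X^{\lceil\log_2d\rceil}. \tag{2.5}
$$

Apart from evaluating the scalar correction functions, each stage needs at most $d^2$ singular value decompositions. In the one-sided case it also solves $O(\log n)$ semidefinite programs. These need only be solved approximately: replacing $\tau_t$ by $2\tau_t$ in the constraint and allowing an excess of $n^{-2}$ in the objective changes only constants in the proof. All three estimators thus take polynomial time.

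## 3. Convergence rates of the estimators

We use Grothendieck's theorem in its factorization form, with real Grothendieck constant $K_G<2$; see [18]. For every real matrix $B$ there are probability vectors $p,q$ and a matrix $C$ such that
$$
B=D_p^{1/2}CD_q^{1/2},\qquad \|C\|\le2|B|_\square . \tag{3.1}
$$
Setting the rows and columns of $C$ with zero weight to zero, we may assume $\operatorname{rank}C=\operatorname{rank}B$. The Cauchy–Schwarz inequality then gives
$$
|B|_1=\sum_{i,j}\sqrt{p_iq_j}\,|C_{ij}|\le\|C\|_F\le2\sqrt{\operatorname{rank}B}\;|B|_\square . \tag{3.2}
$$

A version of (3.2) for step functions appears in [12]. The algorithmic use of the cut norm goes back to [4, 1]. Weighted singular value decompositions are used for absolute loss in [9], and our weight update is related to the Lewis weight iteration of [3]. The next result shows that $\Pi$ performs as if it knew the weights in (3.1) for the unobserved noise.

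**Proposition 3.1.** *For every matrix $Z$ and every $M$ of rank at most $r$,*
$$
|Z-\Pi(Z)|_\square\le12\,|Z-M|_\square,\qquad |\Pi(Z)-M|_1\le46\sqrt r\,|Z-M|_\square .
$$

*Proof.* The first bound implies the second by (3.2), since $\Pi(Z)-M$ has rank at most $3r$ and $26\sqrt3<46$. For the first bound we may assume $2r<\min(d_1,d_2)$.

Each update adds total weight one, so $\sum a_i+\sum b_j=d+k$ at step $k$. The weighted residual has operator norm at most $s_k$. Hence
$$
|Z-Z^{(k)}|_\square\le s_k\Big(\sum a_i\Big)^{1/2}\Big(\sum b_j\Big)^{1/2}\le\tfrac12(d+k)s_k. \tag{3.3}
$$

Factorize $B=Z-M$ as in (3.1). The matrix $U^\top D_a^{-1/2}BD_b^{-1/2}V$ differs from $\Sigma$ by a matrix of rank at most $r$. By Weyl's inequality, at least $r$ of its singular values are at least $s_k$. Therefore
$$
\begin{aligned}
rs_k&\le\big\|U^\top D_a^{-1/2}D_p^{1/2}\,C\,D_q^{1/2}D_b^{-1/2}V\big\|_*\\
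&\le2|B|_\square\,\big\|D_p^{1/2}D_a^{-1/2}U\big\|_F\,\big\|D_q^{1/2}D_b^{-1/2}V\big\|_F\\
&\le|B|_\square\Big(\sum_ip_i\frac{|U_i|^2}{a_i}+\sum_jq_j\frac{|V_j|^2}{b_j}\Big).
\end{aligned}
$$
Let $a',b'$ be the updated weights. Their relative increments lie in $[0,1]$, where $x\le\log_2(1+x)$. It follows that
$$
s_k\le4|B|_\square\Big(\sum_ip_i\log_2\frac{a_i'}{a_i}+\sum_jq_j\log_2\frac{b_j'}{b_j}\Big).
$$
The vectors $p,q$ do not depend on $k$, and all weights remain below $1+d^2/4\le d^2$. Summing over $k$ therefore gives $\sum_ks_k\le16|B|_\square\log_2d$.

Finally, $\sum_{k<d^2}(d+k)^{-1}\ge\log d$, so
$$
\min_k(d+k)s_k\le\frac{16}{\log2}|B|_\square\le24|B|_\square .
$$
Together with (3.3), this proves the claim. ∎

From now on, $\lesssim$ hides constants depending only on $f$ and $A$. The next two propositions supply the correction functions, which are constructed explicitly in Appendix A.1.

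**Proposition 3.2.** *Under (1.2), for each $\delta\in(0,1]$ there is a function $g_\delta$ such that, for $|h|\le2A$,*
$$
\mathbb E\,g_\delta(h+\varepsilon)=h,\qquad \mathbb E\,g_\delta(h+\varepsilon)^2\lesssim\delta^{1-\alpha}(\delta+|h|).
$$

**Proposition 3.3.** *Under (1.3), there are functions $\gamma_t$, $0<t\le2A$, such that, for $|h|\le2A$,*
$$
\mathbb E\,\gamma_t(h+\varepsilon)=\min(h,t),\qquad |\gamma_t(h+\varepsilon)|\lesssim1,\qquad \mathbb E\,\gamma_t(h+\varepsilon)^2\lesssim t+|h|.
$$
*For $t\le A$, they also satisfy $\mathbb E\big(\gamma_{2t}(h+\varepsilon)-\gamma_t(h+\varepsilon)\big)^2\lesssim t$.*

We can now state the main results.

**Theorem 3.4.** *In model (1.1) with errors (1.2) and $rd\le n$, the estimator based on (2.2) satisfies*
$$
\sup_{M\in\mathcal M(r,A)}\mathcal R(\widehat M,M)\lesssim\Big(\frac{rd}n\Big)^{1/\alpha}.
$$

**Theorem 3.5.** *In model (1.1) with errors (1.3) and $rd\le n$, the estimator based on (2.4) satisfies*
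$$
\sup_{M\in\mathcal M(r,A)}\mathcal R(\widehat M,M)\lesssim\frac{r^2d(\log n)^3}{n}.
$$

**Theorem 3.6.** *There is an absolute constant $C$ such that, in model (1.4), the estimator (2.5) satisfies*
$$
\sup_{\operatorname{rank}M\le r}\mathbb E|\widetilde M-M|_1\le C\,r^2\log(2r)\,d .
$$

For a square matrix of bounded rank, Theorem 3.6 gives an average error of order $1/d$ per entry. Under Gaussian noise, no estimator improves on $1/\sqrt d$, as the next section shows.

## 4. A minimax lower bound

Write $H^2(\delta)=\int\big(\sqrt{f(z)}-\sqrt{f(z-\delta)}\big)^2dz$.

**Theorem 4.1.** *Suppose that $H^2(\delta)\lesssim\delta^\alpha$ for $0<\delta\le1/4$ and some $\alpha\in[1,2]$. Then, in model (1.1),*
$$
\inf_{\widehat M}\sup_{M\in\mathcal M(r,A)}\mathcal R(\widehat M,M)\gtrsim\min\Big(1,\frac{rd}n\Big)^{1/\alpha},
$$
*where the infimum is over all estimators. The hypothesis holds under (1.2), and with $\alpha=1$ under (1.3). In model (1.4), the conclusion holds with $n=N$ and $\alpha=1$.*

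Gaussian errors satisfy the hypothesis with $\alpha=2$. The proof uses a standard block construction, as in [13]. We give the reduction in two steps and verify the Hellinger bounds in Appendix B.

1. Assume $d_2\ge d_1$. Choose $r$ disjoint groups of $b=\lfloor d_1/r\rfloor\ge d_1/(2r)$ rows, and call the intersection of a group with a column a *cell*. For $\omega\in\{0,1\}^{rd_2}$, let $M_\omega$ equal $\delta\omega_c$ on cell $c$ and zero on the remaining rows. Then $M_\omega\in\mathcal M(r,A)$ whenever $\delta\le A$.

2. If $\omega$ and $\omega'$ differ in one cell, the squared Hellinger distance between the laws of the data is, in either model, at most
$$
\frac{nb}NH^2(\delta)\le\frac{2n}{rd}H^2(\delta).
$$
This is at most one for $\delta=c\min(1,rd/n)^{1/\alpha}$ with $c=c(f,A)$ small. By Assouad's lemma [22, Theorem 2.12], every estimator of $\omega$ then has worst-case expected Hamming error at least $\frac12(1-\sqrt3/2)\,rd_2$.

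Given $\widehat M$, estimate $\omega_c$ by checking whether the average of $\widehat M$ over cell $c$ exceeds $\delta/2$. Each wrong decision contributes at least $b\delta/2$ to $|\widehat M-M_\omega|_1$. Since $rd_2b\ge N/2$, the worst-case risk is at least a constant times $\delta$.

## 5. Discussion

Theorems 3.4 and 4.1 determine the minimax rate for errors with two edges and show that it is attainable efficiently. The bound depends on the matrix only through its dimensions, its rank and $A$. In particular, it covers matrices with localized singular vectors or very unequal singular values.

The other two upper bounds do not match the lower bound for growing rank. The extra factor $r(\log n)^3$ in Theorem 3.5 comes from estimating the layers separately. The extra factor $r\log(2r)$ in Theorem 3.6 pays for reusing the data. We do not know whether a polynomial-time method can avoid these factors.

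All our estimators use the error law and an upper bound on the rank. Adaptation to unknown edges is not addressed here, and we have not tried to optimize the running time.

## Appendix A. Proofs for Section 3

### A.1. Construction of the correction functions

*Proof of Proposition 3.2.* Let $f_+(u)=f(1-u)$ be the density of $1-\varepsilon$, and let $F(s)=\int e^{-su}f_+(u)\,du$. We first show that, for some $s_0\ge4$,
$$
|F(s)|\gtrsim|s|^{-\alpha},\qquad \operatorname{Re}s\ge s_0. \tag{A.1}
$$

Put $c_0=2^{\alpha-1}\varphi(1)$ and $w(u)=f_+(u)-c_0u^{\alpha-1}\mathbf 1(u>0)$. For $0<t\le1/4$, write
$$
\nabla_t^2w(u)=w(u)-2w(u-t)+w(u-2t).
$$
On $(0,1]$ we have $w(u)=u^{\alpha-1}(\psi(u)-\psi(0))$ with $\psi\in C^2[0,1]$. Thus $w$ is Lipschitz on $(-\infty,1]$ and $w'$ has bounded variation there. This gives
$$
\int_0^1|\nabla_t^2w(u)|\,du\lesssim t^2 .
$$
For $u\ge1$, the quantity $|\nabla_t^2w(u)|$ is bounded by a constant times

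- $t^2(2-u)^{\alpha-3}$ on $[1,2-t]$,
- $t^{\alpha-1}$ on $[2-t,2+2t]$,
- $t^2$ beyond $2+2t$.

Hence $\int_1^\infty e^{-u}|\nabla_t^2w(u)|\,du\lesssim t^\alpha$.

The Laplace transform of $\nabla_t^2w$ is $(1-e^{-st})^2\big(F(s)-c_0\Gamma(\alpha)s^{-\alpha}\big)$. For $\operatorname{Re}s\ge4$, choose $t=1/|s|$, so that $|1-e^{-st}|$ is bounded away from zero. We obtain
$$
|F(s)-c_0\Gamma(\alpha)s^{-\alpha}|\lesssim|s|^{-2}+e^{-\operatorname{Re}s}|s|^{-\alpha}.
$$
Since $\alpha<2$, this implies (A.1).

Next, fix a symmetric random variable $\xi$ with a $C^\infty$ density supported in $[-1,1]$. Two integrations by parts show that $\Phi(z)=\mathbb Ee^{z\xi}$ satisfies
$$
|\Phi(z)|\lesssim e^{\operatorname{Re}z}(1+|z|)^{-2},\qquad \operatorname{Re}z\ge0.
$$
Define
$$
G_+(x)=\frac1{2\pi i}\int_{\operatorname{Re}s=\sigma}e^{sx}\,\frac{\Phi(\delta s)}{s^2F(s)}\,ds,\qquad \sigma\ge s_0 .
$$
By (A.1), the integral converges absolutely. It is real and, by Cauchy's theorem, independent of $\sigma$. Letting $\sigma\to\infty$ shows that $G_+(x)=0$ for $x<-\delta$. Since $s^{-2}$ is the Laplace transform of $x_+=\max(x,0)$, Fubini's theorem gives
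$$
\mathbb E\,G_+(h+\varepsilon-1)=\mathbb E(h+\delta\xi)_+ . \tag{A.2}
$$

To bound the second moment, put $v=\delta+|h|$ and $\sigma=s_0+1/v$, so that $\sigma v\lesssim1$. Only values $1-\varepsilon\le v$ contribute, and there $f_+\lesssim v^{\alpha-1}$. Plancherel's identity, with $s=\sigma+i\omega$, yields
$$
\begin{aligned}
\mathbb E\,G_+(h+\varepsilon-1)^2&\lesssim v^{\alpha-1}\int e^{-2\sigma x}G_+(x)^2\,dx\\
&\lesssim v^{\alpha-1}\int|s|^{2\alpha-4}(1+\delta|s|)^{-4}\,d\omega\\
&\le v^{\alpha-1}\delta^{1-\alpha}\int|s|^{\alpha-3}\,d\omega\\
&\lesssim v^{\alpha-1}\delta^{1-\alpha}\sigma^{\alpha-2}\le\delta^{1-\alpha}v .
\end{aligned}
$$

Construct $G_-$ in the same way for the error $-\varepsilon$, and set
$$
g_\delta(y)=G_+(y-1)-G_-(-y-1).
$$
By (A.2) and the symmetry of $\xi$,
$$
\mathbb E\,g_\delta(h+\varepsilon)=\mathbb E(h+\delta\xi)_+-\mathbb E(-h-\delta\xi)_+=h.
$$
The second moment bound follows from those for $G_+$ and $G_-$. ∎

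*Proof of Proposition 3.3.* Write $f(x)=\mu([0,x])$ with a finite signed measure $\mu$. It has an atom $f(0)>0$ at zero. For large $\sigma$,
$$
\int_{(0,\infty)}e^{-\sigma u}\,|\mu|(du)<f(0).
$$
A Neumann series in this weighted norm therefore gives a convolution inverse $\nu$ of $\mu$, which is a locally finite signed measure on $[0,\infty)$.

Let $G(x)=\nu([0,x])$ for $x\ge0$ and $G(x)=0$ for $x<0$. Then $G$ is bounded on $(-\infty,4A]$, and
$$
(G*f)(x)=\big(\mathbf 1_{[0,\infty)}*\mathbf 1_{[0,\infty)}\big)(x)=x_+ .
$$
Put $\gamma_t(y)=t-G(t-y)$. The variable $\gamma_t(h+\varepsilon)$ is uniformly bounded and has mean $t-(t-h)_+=\min(h,t)$. As $f$ is bounded,
$$
\mathbb E\,\gamma_t(h+\varepsilon)^2\lesssim t^2+\mathbb P(\varepsilon\le t-h)\lesssim t+|h|.
$$
Finally, $\gamma_{2t}(y)-\gamma_t(y)=t-\nu((t-y,2t-y])$. At $y=h+\varepsilon$ this is uniformly bounded, and Fubini's theorem gives
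$$
\mathbb E\,|\nu|\big((t-h-\varepsilon,\,2t-h-\varepsilon]\big)\le t\,\sup f\cdot|\nu|([0,4A]).
$$
This proves the last assertion. ∎

### A.2. Analysis of the iteration under random sampling

At stage $\ell$, condition on the batches already used, and write $\mathbb E_\ell$ for the conditional expectation. Put
$$
\Delta=M-\bar X,\qquad E=|M-X_{\ell+1}|_1,\qquad e_\ell=\mathcal R(X_\ell,M).
$$
Clipping ensures that $|\Delta_{ij}|\le2A$ and $|\Delta_{ij}|\le|(M-X_{\ell+1})_{ij}|$. Entry $(i,j)$ of $\mathbb E_\ell S_\ell(g)$ is $\mathbb E_\ell\, g(\Delta_{ij}+\varepsilon)$.

**Lemma A.1.** *With $v=N^{-1}\sum_{i,j}\mathbb E_\ell\,g(\Delta_{ij}+\varepsilon)^2$,*
$$
\mathbb E_\ell\,|S_\ell(g)-\mathbb E_\ell S_\ell(g)|_\square\le3N(dv/n_\ell)^{1/2}.
$$

*Proof.* Let $\zeta_k=g(Y_k-\bar X_{I_kJ_k})$, and let $\eta_k$ be independent random signs. By symmetrization, the left side is at most
$$
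\frac{2N}{n_\ell}\,\mathbb E_\ell\max_{x,y}\sum_k\eta_k\zeta_kx_{I_k}y_{J_k}.
$$
Given the data, each of these $2^d$ sums is sub-Gaussian with variance proxy $\sum_k\zeta_k^2$. Their expected maximum is at most $(2d\log2\sum_k\zeta_k^2)^{1/2}$. Jensen's inequality completes the proof. ∎

**Lemma A.2.** *If $\rho\ge A/n$ and*
$$
e_\ell\le(2^\ell\rho\,e_{\ell+1})^{1/2}+2^\ell\rho,\qquad 1\le\ell\le L,
$$
*then $e_1\le8\rho$.*

*Proof.* We show $e_\ell\le2^{\ell+2}\rho$ by downward induction. Initially, $e_{L+1}\le A\le n\rho\le2^{L+3}\rho$. The induction step follows from $\sqrt8+1<4$. ∎

*Proof of Theorem 3.4.* By Proposition 3.2, $\mathbb E_\ell Z_\ell=M$, and Lemma A.1 applies with $v\lesssim\delta^{1-\alpha}(\delta+E/N)$. Proposition 3.1, Jensen's inequality and $rd/n=\delta^\alpha$ give
$$
e_\ell\lesssim\Big(\frac{rd}{n_\ell}\,\delta^{1-\alpha}(\delta+e_{\ell+1})\Big)^{1/2}\lesssim\big(2^\ell\delta(\delta+e_{\ell+1})\big)^{1/2}.
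$$
Since $\delta\ge1/n$, Lemma A.2 applies with $\rho$ a constant multiple of $\delta$. ∎

For one-sided errors, we need to know that the large entries of a low-rank matrix can be covered by rectangles of small total size.

**Lemma A.3.** *If $\operatorname{rank}B\le3r$ and $t>0$, the set $\{(i,j):|B_{ij}|>t\}$ is covered by disjoint rectangles $\mathcal I_k\times\mathcal J_k$ with*
$$
\sum_k\big(|\mathcal I_k||\mathcal J_k|\big)^{1/2}\le2\,\big(6r|B|_1/t\big)^{1/2}.
$$

*Proof.* Assume $B\ne0$. In (3.1), take a singular value decomposition $C=U\Sigma V^\top$ with at most $3r$ terms. Then
$$
|B_{ij}|\le2|B|_1\,\sqrt{p_i}\,|U_i|\,\sqrt{q_j}\,|V_j|.
$$
Both $\sum_i\sqrt{p_i}|U_i|$ and $\sum_j\sqrt{q_j}|V_j|$ are at most $\sqrt{3r}$. Thus $|B_{ij}|\le6r|B|_1a_ib_j$ for nonnegative vectors $a,b$ with sums at most one.

Put $\theta=t/(6r|B|_1)$ and, for $k\ge0$,
$$
\mathcal I_k=\{i:2^{-k-1}<a_i\le2^{-k}\},\qquad \mathcal J_k=\{j:b_j>2^k\theta\}.
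$$
These rectangles are disjoint and cover $\{(i,j):a_ib_j>\theta\}$. Moreover,
$$
\sum_k2^{-k}|\mathcal I_k|\le2,\qquad \sum_k2^k|\mathcal J_k|\le2/\theta .
$$
The claim follows from the Cauchy–Schwarz inequality. ∎

*Proof of Theorem 3.5.* Define entrywise $\Delta_t=\min(\Delta,2t)-\min(\Delta,t)$. Then
$$
\Delta=\min(\Delta,\delta_\ell)+\sum_{t\in\mathcal T_\ell}\Delta_t,\qquad 0\le\Delta_t\le t,
$$
and $\Delta_t$ vanishes wherever $\Delta\le t$. By Proposition 3.3, $\mathbb E_\ell S_\ell(\gamma_{2t}-\gamma_t)=\Delta_t$.

We first show that $\Delta_t$ is feasible in (2.3) with high probability. Let $W_k$ be independent centered $d_1\times d_2$ matrices with $\|W_k\|\le R$. The matrix Bernstein inequality [21, Theorem 1.6] states that
$$
\mathbb P\Big(\Big\|\sum_k W_k\Big\|\ge u\Big)\le d\exp\Big(-\frac{u^2/2}{\sigma^2+Ru/3}\Big),
$$
where $\sigma^2$ is the larger of $\|\sum_k\mathbb EW_kW_k^\top\|$ and $\|\sum_k\mathbb EW_k^\top W_k\|$.

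Apply this to the centered summands of $(n_\ell/N)S_\ell(\gamma_{2t}-\gamma_t)$. Proposition 3.3 gives $R\lesssim1$ and $\sigma^2\lesssim n_\ell td/N$. Take
$$
u=n_\ell\tau_t/N=C_0(n_\ell td\lambda/N)^{1/2}.
$$
Every $t\in\mathcal T_\ell$ exceeds $d\lambda/(2n_\ell)$, and $d^2\ge4N$, so $u\ge C_0\lambda$. Since $d\le n$, the failure probability is at most $n^{-2}$ for $C_0$ large. There are $K\lesssim\lambda$ layers. Hence all $\Delta_t$ are feasible outside an event of probability $\lesssim1/n$.

Suppose that $\Delta_t$ is feasible, and put $Q=P_t-\Delta_t$. Then $\|Q\|\le2\tau_t$. Apply Lemma A.3 to $B=M-X_{\ell+1}$, and let $\Omega$ be the union of the resulting rectangles. It contains the support of $\Delta_t$, and
$$
|Q\mathbf 1_\Omega|_\square\le2\tau_t\sum_k\big(|\mathcal I_k||\mathcal J_k|\big)^{1/2}\lesssim\tau_t(rE/t)^{1/2}.
$$
Off $\Omega$, we have $Q=P_t\ge0$. The minimality of $P_t$ gives $\sum_{i,j}Q_{ij}\le0$, so
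$$
|Q\mathbf 1_{\Omega^c}|_1\le-\sum_{(i,j)\in\Omega}Q_{ij}\le|Q\mathbf 1_\Omega|_\square .
$$
Consequently,
$$
|P_t-\Delta_t|_\square\lesssim(Nrd\lambda E/n_\ell)^{1/2}.
$$
On the exceptional event we use $\sum_t|P_t-\Delta_t|_1\le N\sum_tt\le2AN$.

The remaining term $S_\ell(\gamma_{\delta_\ell})$ has conditional mean $\min(\Delta,\delta_\ell)$. Lemma A.1 applies to it with $v\lesssim\delta_\ell+E/N$. Adding the contributions and using Proposition 3.1 and Jensen's inequality, we find
$$
e_\ell\lesssim\Big(\frac{rd(\delta_\ell+e_{\ell+1})}{n_\ell}\Big)^{1/2}+\Big(\frac{r^2d\lambda^3e_{\ell+1}}{n_\ell}\Big)^{1/2}+\frac{\sqrt r}n .
$$
Since $\delta_\ell\le d\lambda/n_\ell$, Lemma A.2 applies with $\rho$ a constant multiple of $r^2d\lambda^3/n$. ∎

### A.3. Analysis of the iteration for rounded data

The iterates now depend on all the noise, so we control the correction uniformly over the pilot. Inequalities between matrices are entrywise, and constants in this subsection are absolute.

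**Lemma A.4.** *Let $E>0$ and $0<\eta<1$. The matrices $B$ with $\operatorname{rank}B\le3r$ and $|B|_1\le E$ are covered by at most $\exp(Crd\log(2r/\eta))$ brackets $\{B:B^-\le B\le B^+\}$ satisfying*
$$
|B^+-B^-|_1\le\eta E,\qquad |B^\pm|_1\le2E .
$$

*Proof.* Take a singular value decomposition of $C$ in (3.1). By the Cauchy–Schwarz inequality,
$$
B=2E\sum_{k=1}^{3r}x_ky_k^\top\qquad\text{with }|x_k|_1\le1,\ |y_k|_1\le1 .
$$
Let $m=\lceil36r/\eta\rceil$. Round each coordinate of $x_k$ towards zero to a multiple of $1/(md_1)$, and each coordinate of $y_k$ towards zero to a multiple of $1/(md_2)$. For one pair $x,y$ with rounded versions $\tilde x,\tilde y$,
$$
|x_iy_j-\tilde x_i\tilde y_j|\le\frac{|\tilde x_i|}{md_2}+\frac{|\tilde y_j|}{md_1}+\frac1{m^2N}.
$$
The right side sums over $i,j$ to at most $3/m$. The rounded vectors thus determine a bracket containing $B$, of width at most $36rE/m\le\eta E$. This also gives $|B^\pm|_1\le2E$.

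The number of possible $\tilde x$ is at most
$$
2^{d_1}\binom{(m+1)d_1}{d_1}\le(2e(m+1))^{d_1},
$$
and likewise for $\tilde y$. Hence at most $(2e(m+1))^{3rd}$ brackets occur. ∎

*Proof of Theorem 3.6.* Write $W(B)=[B+\varepsilon]-B$. For every $X$,
$$
X+[Y-X]-M=W(M-X).
$$
Fix $\eta=1/(460\sqrt r)$ and $E>0$.

For a fixed $B$ with $|B|_1\le2E$, the entries of $W(B)$ are independent, centered and bounded by one. By (2.1), their variances sum to at most $2E$. Bernstein's inequality and a union bound over sign vectors give
$$
\mathbb P\big(|W(B)|_\square>\eta E\big)\le2^d\exp(-\eta^2E/5). \tag{A.3}
$$

Now let $B$ lie in a bracket of Lemma A.4. Rounding is monotone, so
$$
\begin{aligned}
\big|[B+\varepsilon]-[B^-+\varepsilon]\big|_1&\le\sum_{i,j}\big([B^++\varepsilon]-[B^-+\varepsilon]\big)_{ij}\\
&\le\eta E+|W(B^+)|_\square+|W(B^-)|_\square .
\end{aligned}
$$
It follows that
$$
|W(B)|_\square\le2\eta E+|W(B^+)|_\square+2|W(B^-)|_\square .
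$$

Let $\mathcal A(E)$ be the event that $|W(B)|_\square\le5\eta E$ for all $B$ of rank at most $3r$ with $|B|_1\le E$. Applying (A.3) to all bracket endpoints gives
$$
\mathbb P\big(\mathcal A(E)^c\big)\le\exp(\kappa-\eta^2E/5),\qquad \kappa=C_1rd\log(2r),
$$
for an absolute constant $C_1\ge2$. Each $M-X^k$ has rank at most $3r$. On $\mathcal A(E)$, Proposition 3.1 therefore yields
$$
|X^k-M|_1\le E\quad\Longrightarrow\quad|X^{k+1}-M|_1\le230\sqrt r\,\eta E=E/2. \tag{A.4}
$$

Put $E_j=10\cdot2^j\kappa/\eta^2$ for $j\ge0$. Then $\mathbb P(\mathcal A(E_j)^c)\le\exp(-2^j\kappa)$. Let $j_*$ be the smallest index such that $\mathcal A(E_j)$ holds for all $j\ge j_*$. It is finite almost surely, and
$$
\mathbb E\,E_{j_*}\le E_0\Big(1+\sum_{j\ge0}2^{j+1}e^{-2^j\kappa}\Big)\le CE_0 .
$$

By Proposition 3.1, the initial error is at most
$$
46\sqrt r\,|\varepsilon|_\square\le23\sqrt r\,N\le dE_0 .
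$$
After $\lceil\log_2d\rceil$ steps, (A.4) gives $|\widetilde M-M|_1\le E_{j_*}$. Since $E_0$ is an absolute multiple of $r^2\log(2r)\,d$, the theorem follows. ∎

## Appendix B. Proof of Theorem 4.1

After the reduction in Section 4, only the bounds on $H^2(\delta)$ remain. If $f$ has finite total variation $V$, then
$$
H^2(\delta)\le\int|f(z)-f(z-\delta)|\,dz\le V\delta .
$$
This covers (1.3) and (1.4).

Under (1.2), the region $|z|>1-2\delta$ has mass $\lesssim\delta^\alpha$ under both $f$ and $f(\cdot-\delta)$. On its complement we use $|(\sqrt f)'(z)|\lesssim(1-|z|)^{(\alpha-3)/2}$ and the mean value theorem. Since $\alpha<2$,
$$
H^2(\delta)\lesssim\delta^\alpha+\delta^2\int_\delta^1u^{\alpha-3}\,du\lesssim\delta^\alpha .
$$
This completes the proof. ∎
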